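# A three-point proof of Sormani's small linear diameter growth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani proved that a complete noncompact manifold with nonnegative Ricci curvature and small linear diameter growth has finitely generated fundamental group. We give a one-page proof that does not use the Abresch–Gromoll excess estimate. Curvature enters once, through the second derivative test for a sum of three exponentials of distance functions. The proof gives a slightly better constant than the best previously known, and it also yields Sormani's Pole Group Theorem.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ with $\operatorname{Ric}\ge0$, and $p\in M$. Diameters of subsets are measured with the distance of $M$.

### Previous results

Milnor [Mi] conjectured that $\pi_1(M)$ is always finitely generated. Bruè, Naber and Semola [BNS1, BNS2] gave counterexamples for $n\ge6$, and a recent preprint of Wu and Yan [WY] gives counterexamples for $n=4,5$. One of the main positive results is the following.

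**Sormani's theorem** [So, Theorem 1]. *The group $\pi_1(M)$ is finitely generated if*

$$
\limsup_{r\to\infty}\frac{\operatorname{diam}\partial B_p(r)}{r}<4S_n,
\qquad\text{where}\quad
S_n=\frac{n}{n-1}\cdot\frac{1}{4\cdot3^n}\Big(\frac{n-2}{n-1}\Big)^{n-1}.
$$

The best constant I know of is due to Xu, Wang and Yang [XWY]; I follow the statement of their result in [Wy, §1]. Define the ray density by

$$
D_p(r)=\sup_{x\in\partial B_p(r)}\ \inf_\sigma\, d(x,\sigma(r)),
$$

where $\sigma$ ranges over unit-speed rays from $p$. Thus $D_p(r)\le\operatorname{diam}\partial B_p(r)$. They prove that $\pi_1(M)$ is finitely generated if

$$
\limsup_{r\to\infty}\frac{D_p(r)}r<X_n,
\qquad\text{where}\quad
X_n=\frac1{2(n-1)}\Big(\frac{n-2}{n-1}\Big)^{n-1}.
$$

Wylie [Wy] localized the argument. Kitabeppu and Lakzian [KL] and Qian [Q] extended it to $\mathrm{RCD}(0,N)$ spaces. These proofs, and all others known to me, rest on the Abresch–Gromoll excess estimate [AG], from which they derive a "uniform cut lemma".

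### The result

Put

$$
\varepsilon_n=\frac{c}{n-\frac12},\qquad c=\log\frac{1+\sqrt2}{2}=0.1882\ldots
$$

**Theorem 1.** *Suppose that $\pi_1(M)$ is not finitely generated. Then there are points $m\in M$, with $r=d(p,m)$ arbitrarily large, such that*

$$
d(m,z)\ge(1+\varepsilon_n)\,r\quad\text{whenever}\quad d(p,z)\ge2r. \tag{1}
$$

*Consequently,*

$$
\limsup_{r\to\infty}\frac{\operatorname{diam}\partial B_p(r)}{r}\ \ge\ \limsup_{r\to\infty}\frac{D_p(r)}{r}\ \ge\ \varepsilon_n. \tag{2}
$$

We check in §3 that $4S_n\le X_n<\varepsilon_n$ for all $n\geq 2$. So Theorem 1 contains both results above at full strength.

The main novelty is the proof. The three-point inequality of Lemma 2 replaces both the excess estimate and the derivation of the uniform cut lemma from it. The better constant is a by-product, and I do not claim that it is sharp.

## 2. The proof

The only consequence of $\operatorname{Ric}\ge0$ that we use is the classical Laplacian comparison at smooth points of a distance function [Pe, Chapter 7]:

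> In a complete $n$-manifold with $\operatorname{Ric}\ge0$, let $b$ be an interior point of a minimizing geodesic that ends at $x$. Then $\rho=d(b,\cdot)$ is smooth near $x$, with $|\nabla\rho|=1$ and $\Delta\rho(x)\le(n-1)/\rho(x)$.

**Lemma 2 (three-point inequality).** *Let $N$ be a complete connected $n$-manifold with $\operatorname{Ric}\ge0$, and let $r=n-\frac12$. Let $a_1,a_2,a_3\in N$ have pairwise distances at least $2r$, and write $d_i=d(a_i,\cdot)$. Then*

$$
u:=e^{r-d_1}+e^{r-d_2}+e^{r-d_3}\le2\sqrt2
$$

*at every point where $d_1,d_2,d_3\ge r$.*

What matters is that $2\sqrt2<3$: three disjoint balls of radius $r$ cannot all come close to one point.

*Proof.* Let $s=r-\log\sqrt2$, so that $n-1<s<r$. We prove the bound on the closed set $\Omega=\{d_1,d_2,d_3\ge s\}$, which we may assume nonempty. Since $u$ is positive and tends to $0$ at infinity, it attains its maximum over $\Omega$ at some point $x$.

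Suppose that $d_i(x)>s$ for all $i$. Then $x$ is a local maximum of $u$ in $N$. On a minimizing geodesic from $a_i$ to $x$, let $b_i$ be the interior point at distance $s$ from $x$, and put

$$
\rho_i=d(a_i,b_i)+d(b_i,\cdot).
$$

Then $\rho_i$ is smooth near $x$, and $\rho_i\ge d_i$ with equality at $x$. So $v=\sum_i e^{r-\rho_i}$ satisfies $v\le u$ with equality at $x$, and $v$ also has a local maximum at $x$. This is impossible, because at $x$

$$
\Delta v=\sum_i e^{r-\rho_i}\,(1-\Delta\rho_i)\ \ge\ \Big(1-\frac{n-1}{s}\Big)v\ >\ 0 .
$$

Hence one of the distances $d_i(x)$ equals $s$. By the triangle inequality, the other two are at least $2r-s=r+\log\sqrt2$. Therefore

$$
u(x)\le\sqrt2+\frac1{\sqrt2}+\frac1{\sqrt2}=2\sqrt2. \qquad\blacksquare
$$

**Proof of Theorem 1.** Let $\Gamma=\pi_1(M,p)$ act by deck transformations on the universal cover $\widetilde M$, which is complete and has $\operatorname{Ric}\ge0$. Fix a lift $o$ of $p$, and define the length of $g\in\Gamma$ by $|g|=d(o,go)$. Only finitely many elements have length below any given bound.

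*Choice of $m$.* Call $g$ *irreducible* if it is not a product of two strictly shorter elements. By induction on length, the irreducible elements generate $\Gamma$. Since $\Gamma$ is not finitely generated, there are irreducible elements $g$ with $|g|=2r$ arbitrarily large.

Let $\tilde m$ be the midpoint of a minimizing geodesic from $o$ to $go$, and let $m$ be its image in $M$. If some $h\in\Gamma$ had $d(ho,\tilde m)<r$, then $|h|<2r$ and $|h^{-1}g|=d(ho,go)<2r$, so $g=h\cdot h^{-1}g$ would not be irreducible. Hence $d(p,m)=r$.

*Proof of (1).* The claim is scale invariant, so rescale the metric to make $r=n-\frac12$. Let $d(p,z)\ge2r$, and choose a lift $\tilde z$ of $z$ with $d(\tilde m,\tilde z)=d(m,z)$.

The covering map does not increase distances, so the three points $o$, $go$, $\tilde z$ have pairwise distances at least $2r$. Their distances from $\tilde m$ are $r$, $r$ and $d(m,z)$, and $d(m,z)\ge d(p,z)-d(p,m)\ge r$. Lemma 2, evaluated at $\tilde m$, gives

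$$
1+1+e^{r-d(m,z)}\le2\sqrt2 .
$$

Since $2\sqrt2-2=e^{-c}$, this says that $d(m,z)\ge r+c=(1+\varepsilon_n)r$.

*Proof of (2).* Return to the original metric. Rays from $p$ exist because $M$ is complete and noncompact. For any such ray $\sigma$, apply (1) to $z=\sigma(2r)$:

$$
d(m,\sigma(r))\ \ge\ d(m,\sigma(2r))-r\ \ge\ \varepsilon_n r .
$$

Both $m$ and $\sigma(r)$ lie on $\partial B_p(r)$. So $\operatorname{diam}\partial B_p(r)\ge D_p(r)\ge\varepsilon_nr$ for arbitrarily large $r$. $\blacksquare$

## 3. Comparison with earlier work

**The constants.** For $n=2$, both $S_n$ and $X_n$ vanish. For $n\ge3$, put $k=n-1$. The inequalities $1+t\le e^t$ and $k\log(1-\frac1k)\le-1-\frac1{2k}$ give

$$
\Big(n-\frac12\Big)X_n=\frac12\Big(1+\frac1{2k}\Big)\Big(1-\frac1k\Big)^k\le\frac1{2e}=0.1839\ldots<c .
$$

Also $4S_n=2n\,3^{-n}X_n\le\frac29X_n$. Thus, for all $n\ge2$,

$$
18\,S_n\le X_n<\varepsilon_n. \tag{3}
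$$

For example, $4S_3=1/72$, $X_3=1/16$ and $\varepsilon_3=0.0752\ldots$

**What has been removed.** Starting from the same Laplacian comparison, the earlier proofs pass through two stages.

1. *The excess estimate* [AG]. One constructs a singular radial solution of a Poisson equation, compares it with the excess function on an annulus, and optimizes the inner radius. This bounds the excess of a thin triangle by a multiple of the power $n/(n-1)$ of its height.
2. *The uniform cut lemma* [So, XWY]. One picks a test point slightly outside $B_p(r)$, estimates the height and sides of the lifted triangle, and solves the resulting nonlinear inequality for a suitable offset.

Lemma 2 replaces both stages, and its whole proof is a second derivative test and a triangle inequality. The reason is that the third point is placed at distance $2r$ from $p$, rather than close to the midpoint. The three points then play symmetric roles, and one elementary function serves for all of them.

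**What has been kept.** The choice of $m$ is Sormani's Halfway Lemma [So], which builds on Gromov's short generators [Gr]. The triangle-inequality proof given above is essentially the one in [Wy]. Replacing $a_i$ by $b_i$ to avoid the cut locus is Calabi's trick [Ca], and exponential barriers go back to E. Hopf. Applying the maximum principle to combinations of distance functions is also the method of the splitting theorem [CG] and of [AG].

## 4. The Pole Group Theorem

This section is not needed for Theorem 1. It shows that (1) also gives the second theorem of [So].

A length space $Z$ has a *pole* at $z_0$ if every other point lies on a ray from $z_0$. A *pointed correspondence* between two pointed metric spaces is a relation $\sim$ that pairs the base points and gives every point of either space at least one partner. Its *distortion* is the supremum of $|d(x,y)-d(x',y')|$ over $x\sim x'$ and $y\sim y'$.

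We use Gromov's compactness theorem [Pe, Chapter 11]. For any $\lambda_j\to\infty$, a subsequence of $(M,d/\lambda_j,p)$ converges in the pointed Gromov–Hausdorff sense to a length space, called a *tangent cone at infinity*. In particular, the unit balls about the base points admit pointed correspondences with the limit unit ball whose distortions tend to $0$.

**Corollary 3.** *If $\pi_1(M)$ is not finitely generated, then $M$ has a tangent cone at infinity $(Y,y_0)$ with the following property. If a length space $Z$ has a pole at $z_0$, then every pointed correspondence between $B_{y_0}(1)$ and $B_{z_0}(1)$ has distortion at least $\varepsilon_n/9$. In particular, $Y$ has no pole at $y_0$.*

*Proof.* Take points $m_j$ as in Theorem 1 with $r_j=d(p,m_j)\to\infty$. After passing to a subsequence, $M_j=(M,d/(3r_j),p)$ converges to some $(Y,y_0)$.

Suppose that there is a correspondence as in the statement with distortion less than $\delta$, where $\delta<\varepsilon_n/9$. Composing correspondences gives, for large $j$, a pointed correspondence of distortion at most $\delta$ between the unit balls of $M_j$ and $Z$. We work with the distance of $M_j$, so that $d(p,m_j)=\frac13$.

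Let $m'\in Z$ be a partner of $m_j$. Then $|d(z_0,m')-\frac13|\le\delta$. On a ray from $z_0$ through $m'$, let $z'$ be the point at distance $\frac23+\delta<1$ from $z_0$. Then $d(m',z')\le\frac13+2\delta$. A partner $z\in M_j$ of $z'$ therefore satisfies

$$
d(p,z)\ge\frac23,\qquad d(m_j,z)\le\frac13+3\delta<\frac{1+\varepsilon_n}3 .
$$

This contradicts (1). $\blacksquare$

Sormani's Pole Group Theorem [So, Theorem 11] asserts that $Z$ has no pole at $z_0$ when the two unit balls are at pointed Gromov–Hausdorff distance less than $\eta=S_n/4$. That hypothesis gives a pointed correspondence of distortion at most $2\eta$, or at most $3\eta$ if the distance is defined by $\eta$-approximation maps as in [So]. By (3), $3\eta<\varepsilon_n/24<\varepsilon_n/9$. So Corollary 3 contains that theorem as well.
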